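\documentclass[letterpaper, DIV=17]{scrartcl}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal E}

\begin{document}
\title{Digit Mixing under Analytic Maps at the Critical Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $O(\log N)$ random digits among the first $N$ suffice to make a square root normal. Cut every dyadic range of positions into $16$ equal blocks, choose one uniformly random position $a_j$ in each block, and put $X=x_0+\sum_j2^{-a_j}$, where $x_0$ is any real number. Then $f(X)$ is almost surely absolutely normal for every non-polynomial holonomic function $f$, such as $\sqrt x$, $1/x$, $e^x$ or $\log x$. For $x_0=0$, it follows that almost surely every real number which is algebraic over $\Q(X)$, and is not a polynomial in $X$ with algebraic coefficients, is absolutely normal. We also treat independent digits at the critical power law $p_n=C/n$, for which $X$ is a Liouville number. If $C$ is large, the Fourier transform of $f(X)$ tends to zero and all digit frequencies converge in probability. This is the opposite of what happens for polynomials at their critical power law. The proofs rest on a way to difference an exponential sum $\log N$ times without the square root that each differencing step normally costs.\\
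{\small\textbf{Keywords:} Digit mixing, normal numbers, lacunary series, Fourier decay\\
\textbf{MSC:} 11K16; 11K06; 11L07; 42A38}
\end{abstract}

\section{Introduction}

A real number is normal in base $b$ if its expansion contains each word of length $k$ with limiting frequency $b^{-k}$, and it is absolutely normal if this holds for all $b\ge2$. Borel conjectured that irrational algebraic numbers are absolutely normal \cite{Borel}. No instance is known. Manai \cite{Manai} proposed a probabilistic version: if a random number $X$ has very few non-zero digits, is $\sqrt X$ nevertheless normal?

In his model
\begin{equation}\label{eq:model}
X=\sum_{n\ge1}\xi_n2^{-n},\qquad \xi_n\in\{0,1\}\text{ independent},\qquad p_n=\Prob(\xi_n=1).
\end{equation}
He proved that for polynomials of degree $D\ge 2$ the transition occurs at the power law $p_n\approx n^{-(D-1)/D}$, that is, at about $N^{1/D}$ ones among the first $N$ digits. Analytic maps were left open. For them he suggested the power law $n^{-1}$, and he asked whether $\sqrt x$ and $e^x$ behave alike. This power law leaves only $O(\log N)$ ones. We prove digit mixing at that density, for both maps.

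Call a real analytic function $f$ on an open interval $U$ \emph{admissible} if for every compact interval $I\subset U$ of positive length
\begin{equation}\label{eq:adm}
\max_I|f^{(k)}|\ge\exp\bigl(-\exp(k^{1/3})\bigr)\qquad\text{for all large }k.
\end{equation}
This only excludes functions which are extremely close to polynomials. Every non-polynomial holonomic function, that is, solution of a linear differential equation with polynomial coefficients, is admissible (Lemma~\ref{lem:holonomic}). Examples are $e^x$, $\log x$, $\sin x$ and all non-polynomial algebraic functions.

For each $i\ge4$, cut $[2^i,2^{i+1})$ into $16$ intervals of equal length. The resulting sets of integers $B_1,B_2,\ldots$ are called \emph{blocks}.

\begin{theorem}\label{thm:main}
Let $a_j$ be independent and uniformly distributed on $B_j$, let $x_0\in\R$, and put
\begin{equation}\label{eq:lac}
X=x_0+\sum_{j\ge1}2^{-a_j}.
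\end{equation}
Let $f$ be admissible on $U$. Almost surely, if $X\in U$, then $f(X)$ is absolutely normal.
\end{theorem}

For $x_0=2$, the theorem says that a random change of $16\log_2N+O(1)$ of the first $N$ digits of the number $2$ makes its square root absolutely normal. For $x_0=0$, it gives Borel's conjecture over the field $\Q(X)$, apart from the polynomials in $X$.

\begin{cor}\label{cor:field}
Let $x_0=0$. Almost surely, every real number that is algebraic over $\Q(X)$ and does not lie in $\overline\Q[X]$ is absolutely normal. No element of $\Q[X]$ is normal in base $2$.
\end{cor}

The remaining elements of $\overline\Q[X]$ include the algebraic irrationals themselves. We now return to independent digits and write $e(u)=e^{2\pi iu}$.

\begin{theorem}\label{thm:critical}
There is an absolute constant $C_0$ with the following property. Let $X$ be given by \eqref{eq:model} with $p_n\le(\log n)^{-2}$ for large $n$. Let $f$ be admissible on an interval that contains $X$ almost surely.
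\begin{enumerate}[(a)]
\item If $p_n\ge C_0/n$ for large $n$, then $\E\,e(tf(X))\to0$ as $|t|\to\infty$. In every base $b$, the frequency of each word of length $k$ among the first $K$ digits of $f(X)$ tends to $b^{-k}$ in probability.
\item If $p_n\ge100\,(\log\log n)/n$ for large $n$, then $f(X)$ is almost surely absolutely normal.
\end{enumerate}
\end{theorem}

Part (b) follows quickly from Theorem~\ref{thm:main}, since almost surely all but finitely many blocks contain a one. Part (a) needs a new argument. For $p_n=C/n$ there are infinitely many digit gaps $(M,RM]$ for every $R$, so $X$ is a Liouville number. Part (a) also separates analytic maps from polynomials: for an integer polynomial at its critical power law, $\E\,e(2^NP(X))$ has a non-zero limit, however large the constant \cite[Section~4]{Manai}.

For the class of admissible functions, both almost sure statements are sharp up to a factor $\log\log$.

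\begin{theorem}\label{thm:necessary}
The entire function $f(x)=\sum_{k\ge1}2^{-\lceil\exp(k^{1/4})\rceil}x^k$ is admissible on $(0,1)$ and has the following properties.
\begin{enumerate}[(a)]
\item If $x\in(0,1)$ has at most $\log M/(5\log\log M)$ ones among its first $M$ digits for infinitely many $M$, then $f(x)$ is not normal in base $2$.
\item If $p_n\le1/(10n)$ for large $n$, then $f(X)$ is almost surely not normal in base $2$.
\end{enumerate}
\end{theorem}

We do not know whether $\sqrt X$ is almost surely normal when $p_n=C/n$, or whether Theorem~\ref{thm:critical}(a) holds for small constants. No constants have been optimized.

\subsection{A derivative test}

Theorem~\ref{thm:main} comes from a Fourier estimate which depends only on the sizes of derivatives. For large $N$ put
\[
\Lambda=\log N,\qquad d=\lceil\exp(\Lambda^{0.35})\rceil,\qquad\sigma=d^3 .
\]
A smooth real function $g$ is an \emph{$N$-phase} on an interval $J$ if
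\[
2^{N-\sigma}\le|g^{(k)}(x)|\le2^{N+\sigma}\qquad(x\in J,\ 0\le k\le3\Lambda).
\]

\begin{theorem}\label{thm:test}
Let $N$ be large and $Y=y+\sum2^{-a_j}$, where the sum runs over the blocks $B_j\subset[\sigma,N]$. If $g$ is an $N$-phase on an interval containing $y$ and all values of $Y$, then
\[
|\E\,e(g(Y))|\le\exp\bigl(-c(\log N)^{1/4}\bigr)
\]
with an absolute constant $c>0$.
\end{theorem}

It also yields a version of Koksma's theorem, for instance for lacunary perturbations of $3/2$.

\begin{cor}\label{cor:koksma}
If $x_0\ge1$ in \eqref{eq:lac}, then $(X^n)_{n\ge1}$ is almost surely uniformly distributed modulo $1$.
\end{cor}

With so few digits, an interaction that reaches position $N$ involves about $\log N$ of them. Isolating it by the Cauchy--Schwarz inequality, as in \cite{Manai}, takes a square root $\log N$ times. No estimate can survive this, because the digits carry only $O(\log^2N)$ bits of entropy. Three observations avoid the loss.

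First, digits beyond position $N/2$ act linearly on the phase, so their averages factorize. Hölder's inequality then replaces $g$ by $g'$ at no cost, and leaves a fourth moment of a short exponential sum where a second moment would be enough. Second, by convexity, many such fourth moments can be exchanged for a few moments of very high order, which produce the cancellation. These two steps prove Theorem~\ref{thm:test}. Third, a stored fourth moment can pay for a differencing step with a \emph{single} digit. We are free to choose that digit, and this lets us steer across the gaps in Theorem~\ref{thm:critical}(a).

\subsection{Overview of related literature}

The closest work is \cite{Manai}. The question and the model \eqref{eq:model} are taken from there, as is the plan of isolating a multilinear term and concluding with the criterion of Davenport, Erd\H os and LeVeque \cite{DEL}. Repeated differencing goes back to Weyl and van der Corput, and the mixed differences in Section~\ref{sec:top} are those of Gowers \cite{Gowers}.

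Nonlinear images of self-similar measures have polynomial Fourier decay. This was discovered by Kaufman \cite{Kaufman} and extended in \cite{MS,BB,ACWW}. Hochman and Shmerkin \cite{HS} proved pointwise normality by ergodic methods. These results supply non-normal numbers with normal square roots; see \cite{Manai2,Stephan} for applications. Koksma's theorem for self-similar measures is treated in \cite{Baker,ACWW}. All of these measures have positive dimension, whereas the law of \eqref{eq:lac} has dimension zero.

In dimension zero, Becher and Lew Deveali \cite{BL} showed that $O(\log N)$ random binary digits can make $X$ itself normal in every odd base. That is a linear problem, and it does not reach base $2$. For algebraic irrationals of degree $D$, sumsets of digit positions give $\gg N^{1/D}$ ones \cite{BBCP}. Subset sums of random sets of density $C/n$ were studied by Pemantle, Peres and Rivin \cite{PPR}. Section~\ref{sec:good} uses subset sums with an additional branching constraint.

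\section{Proof of the derivative test}\label{sec:test}

\subsection{Preliminaries}

Throughout, $N$ is large, and $c,C>0$ may change from line to line. Let $L$ be a power of two with $\Lambda^{0.4}\le\log_2L\le2\Lambda^{0.4}$. Let $Q$ be the least power of two above $\Lambda$, and put
\[
H=QL,\qquad A=Q^3L .
\]
Then $\sigma=L^{o(1)}$ and $A=N^{o(1)}$. A block containing $n$ has length between $n/32$ and $n/16$, and its length is a power of two. Hence, for large $M$,
\begin{equation}\label{eq:four}
[0.6M,\,0.9M]\text{ contains at least four blocks.}
\end{equation}

Write $\beta_\ell(z)=\ell^{-1}\sum_{a=0}^{\ell-1}e(2^{-a}z)$. A \emph{comb} of order $p$ and length $\ell$ is a random variable
\[
\Delta=\sum_{i=1}^p\bigl(2^{-b_i}-2^{-b_i'}\bigr),
\]
where the $b_i,b_i'$ are independent and uniform on $\{0,\ldots,\ell-1\}$. It satisfies
\begin{equation}\label{eq:comb}
\E\,e(z\Delta)=|\beta_\ell(z)|^{2p},\qquad\Prob(\Delta=0)\le1/\ell,\qquad 2^{-\ell}\le|\Delta|\le p\ \text{ if }\Delta\ne0 .
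\end{equation}
Lengths of combs will be powers of two. A \emph{token} is a comb of order $2$ and length $L$.

Fix an $N$-phase $g$ on $J$. A \emph{state} is an expression
\begin{equation}\label{eq:state}
\V=\E\,e\bigl(\tau\,\Delta_1\cdots\Delta_r\,g^{(k)}(Y)\bigr),\qquad Y=y+\sum_a2^{-a}.
\end{equation}
Here $\tau\ne0$ is real, the $\Delta_i$ are combs, and the sum runs over finitely many \emph{free variables} $a$, each uniform on an interval of integers. The combs and the free variables are independent. The interval $J$ contains $y$ and all values of $Y$. The \emph{size} of the state is $M=N+\log_2|\tau|$.

In all states below, $k,r\le2\Lambda$, the orders of the combs are at most $\Lambda$, and $M\ge L/30$. In particular $|\Delta_1\cdots\Delta_r|\le2^\sigma$ and $\sigma=o(M)$.

We say that $\V$ \emph{reduces} to a family of states $\V'$ if
\[
|\V|\le\sup|\V'|+O(L^{-1/2}).
\]
No root is taken in this inequality. We perform $O(\Lambda)$ reductions in succession, so the total error is $O(\Lambda L^{-1/2})\le\exp(-\Lambda^{1/3})$.

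\subsection{Differencing without loss}

\begin{lemma}\label{lem:moves}
A state of size $M$ reduces to the states obtained by any one of the following operations.
\begin{enumerate}[(a)]
\item \emph{Shortening.} Replace a comb of length $\ell$ by a comb of the same order and a prescribed smaller length. The size decreases by an amount in $[0,\ell]$.
\item \emph{Deletion.} Delete a comb of order $p$ and length $\ell\ge L/200$. The size changes by an amount in $[-\ell,\log_2p]$.
\item \emph{Fourfold step.} Suppose that four free variables are uniform on intervals $[w_i,w_i+\ell_i)$, where $w_i\ge0.6M$ and $\ell_i$ is a power of two. Remove all four from $Y$ and increase $k$ by one. For some $i\le4$, which we do not control, the size becomes $M-w_i$ and a new comb of order $2$ and length $\ell_i$ appears.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:comb}, $\V=\E|\beta_\ell(Z)|^{2p}$, where $Z$ is the product of the other factors in \eqref{eq:state}. If $\ell'$ divides $\ell$, then $\beta_\ell(Z)$ is the average of $\beta_{\ell'}(2^{-w}Z)$ over $w=0,\ell',\ldots,\ell-\ell'$. Apply Jensen's inequality.

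(b) Condition on the value of the comb and use \eqref{eq:comb}.

(c) Write $Y=Y'+u_1+\cdots+u_4$, where $u_i\le2^{-0.6M}$ are the four terms. Put
\[
Z_0=\tau\Delta_1\cdots\Delta_r\,g^{(k)}(Y'),\qquad Z_1=\tau\Delta_1\cdots\Delta_r\,g^{(k+1)}(Y').
\]
By Taylor's theorem, the phase in \eqref{eq:state} equals
\begin{equation}\label{eq:taylor}
Z_0+(u_1+\cdots+u_4)Z_1+O(2^{M+2\sigma-1.2M}).
\end{equation}
The error is $O(2^{-M/10})$. The $u_i$ are independent of each other and of $(Z_0,Z_1)$. Averaging over them first and using Hölder's inequality gives
\[
|\V|\le\E\prod_{i=1}^4|\beta_{\ell_i}(2^{-w_i}Z_1)|+O(2^{-M/10})
\le\max_i\E|\beta_{\ell_i}(2^{-w_i}Z_1)|^4+O(2^{-M/10}).
\]
By \eqref{eq:comb}, each expectation on the right is a state of the stated form.
\end{proof}

\subsection{Cancellation from combs of high order}

Put $m=\lceil\Lambda^{1/4}\rceil$ and $p=m^2$. Let $C_1$ be a large absolute constant, let $L_0$ be the least power of two above $C_1m$, and put $L_i=2^iL_0$. We use the following form of Zygmund's inequality for lacunary series \cite[Ch.~V, \S8]{Zygmund}: for every finite set $S$ of non-negative integers,
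\begin{equation}\label{eq:zygmund}
\int_0^1\Bigl|\sum_{j\in S}e(2^j\theta)\Bigr|^{2m}d\theta\le(Cm|S|)^m .
\end{equation}

\begin{lemma}\label{lem:landing}
Let $\Delta_0,\ldots,\Delta_i$ be independent combs of order $p$ and lengths $L_0,\ldots,L_i$. If $v$ is real and $L_i/40\le\log_2|v|\le L_i/2$, then
\[
0\le\E\,e(v\Delta_0\cdots\Delta_i)\le e^{-p/L_0}+2ie^{-m}.
\]
\end{lemma}

\begin{proof}
Non-negativity follows from \eqref{eq:comb}. Let $i=0$. There is an $a<L_0-1$ with $2^{-a}|v|\in[1/4,1/2)$, while $2^{-(L_0-1)}|v|=o(1)$. The two corresponding terms of $L_0\beta_{L_0}(v)$ have a sum of modulus at most $3/2$. Hence $|\beta_{L_0}(v)|^{2p}\le(1-1/(2L_0))^{2p}\le e^{-p/L_0}$.

Let $i\ge1$ and put $Z=v\Delta_0\cdots\Delta_{i-1}$. The set
\[
S=\{a\in\Z:\ L_i/80\le\log_2|v|-a\le L_i/40\}
\]
lies in $[0,L_i)$ and has at least $L_i/100$ elements. Put $x=\bigl||S|^{-1}\sum_{a\in S}e(2^{-a}Z)\bigr|$. The triangle inequality gives $|\beta_{L_i}(Z)|\le1-(1-x)/100$, and so
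\[
|\beta_{L_i}(Z)|^{2p}\le e^{-p(1-x)/50}\le x^{2m}+e^{-m}.
\]
For the last inequality, treat $x\le1/2$ directly, and use $e^{-2(1-x)}\le x$ for $x\ge1/2$.

Now $\E x^{2m}=\E\,e(v\Delta'\Delta_0\cdots\Delta_{i-1})$, where $\Delta'=\sum_{l\le m}(2^{-b_l}-2^{-b'_l})$ and the $b_l,b_l'$ are independent and uniform on $S$. By orthogonality and \eqref{eq:zygmund},
\[
\Prob(\Delta'=0)\le(Cm/|S|)^m\le e^{-m}
\]
if $C_1$ is large enough. If $\Delta'\ne0$, then $2^{-\max S}\le|\Delta'|\le m2^{-\min S}$, and hence
\[
L_{i-1}/40\le\log_2|v\Delta'|\le L_i/40+\log_2m\le L_{i-1}/2 .
\]
Condition on $\Delta'$ and apply the induction hypothesis to $v\Delta'$.
\end{proof}

\begin{prop}\label{prop:finish}
Consider a state with $k\le3\Lambda/2$ and size in $[A/2,5A]$. Suppose that its combs are tokens and that there are at least $\Lambda/4$ of them. Suppose also that every block contained in $[L/5,5A]$ has a free variable uniform on it. Then $|\V|\le\exp(-c\Lambda^{1/4})$.
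\end{prop}

\begin{proof}
Put $\gamma=1/(p-1)$, so that $(1-\gamma)+\gamma p=2$. The weighted arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:convex}
|\beta|^4\le(1-\gamma)|\beta|^2+\gamma|\beta|^{2p}.
\end{equation}
Apply this to each token in turn, using \eqref{eq:comb}. It bounds $\V$ by an average of states, in which each token has independently become a comb of order $p$ with probability $\gamma$, and a comb of order $1$ otherwise.

Define $r_0$ by $L_{r_0}=L$, so $r_0\le2\Lambda^{0.4}$. The number of combs of order $p$ is binomial with mean at least $c\Lambda^{1/2}$. It therefore exceeds $r_0$ except with probability $\exp(-c\Lambda^{1/2})$. In that case keep $r_0+1$ of them, shorten them to the lengths $L_0,\ldots,L_{r_0}$, and delete all other combs. The size changes by $O(\Lambda L)=o(A)$.

As long as the size $M$ exceeds $L/3$, perform a fourfold step with four blocks from \eqref{eq:four}, and delete the new comb at once. These blocks lie in $[L/5,5A]$ and have length at least $L/200$. The new size lies in $[0.1M,0.4M+1]$, so no block is needed twice. After $O(\log\Lambda)$ steps the size lies in $[L/30,L/3]$.

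Finally condition on $Y$. The number $v=\tau g^{(k)}(Y)$ satisfies $\log_2|v|=M+O(\sigma)\in[L/40,L/2]$. Lemma~\ref{lem:landing} bounds the state by $e^{-p/L_0}+2r_0e^{-m}\le\exp(-c\Lambda^{1/4})$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
The expectation $\E\,e(g(Y))$ is a state of size $N$ without combs. As long as the size $M$ exceeds $5A$, perform a fourfold step with four blocks from \eqref{eq:four}, and shorten the new comb to a token. The new size lies in $[0.1M,0.4M]$, below all blocks used so far. Since $A=N^{o(1)}$, the size enters $[A/2,5A]$ after at least $\Lambda/3$ and at most $1.1\Lambda$ steps. The blocks used start above $0.6M>3A$. If the last step used a block contained in $[L/5,5A]$, that block lies above the current size, and the proof of Proposition~\ref{prop:finish} never calls on it. The proposition gives the result.
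\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Admissible functions}

\begin{lemma}\label{lem:holonomic}
A non-polynomial holonomic function which is real analytic on $U$ is admissible.
\end{lemma}

\begin{proof}
Let $c_k$ be the Taylor coefficients of $f$ at a point of $I$. For large $k$ they satisfy a recurrence $\sum_{i=0}^rP_i(k)c_{k+i}=0$ with polynomials $P_i$ and $P_0\ne0$ \cite{Stanley}. As $f$ is not a polynomial, $r\ge1$ and the numbers $M_k=\max_{0\le i<r}|c_{k+i}|$ are non-zero for arbitrarily large $k$. The recurrence gives $M_k\le k^CM_{k+1}$ for large $k$. Hence $M_k\ge k^{-Ck}$.

Write $\|\cdot\|$ for the maximum norm on $I$. We have shown $\|f^{(k+i)}\|\ge k^{-Ck}$ for some $i<r$. Cauchy's estimate gives $\|f^{(k+2i)}\|\le k^{Ck}$. The Landau--Kolmogorov inequality
\[
\|f^{(k+i)}\|\le C\bigl(\|f^{(k)}\|+\|f^{(k)}\|^{1/2}\|f^{(k+2i)}\|^{1/2}\bigr)
\]
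now gives $\|f^{(k)}\|\ge k^{-Ck}$, which implies \eqref{eq:adm}.
\end{proof}

Algebraic functions are holonomic \cite{Stanley}, so the lemma covers them.

\begin{lemma}\label{lem:sublevel}
Let $f$ be admissible on $U$, let $I\subset U$ be a compact interval, and let $|t|=2^N$ be large. There is a union $\mathcal Z$ of $O(\Lambda d)$ intervals of length $2^{-d}$ with the following property: $tf$ is an $N$-phase on every interval of length $2^{-d}$ that contains a point of $I\setminus\mathcal Z$.
\end{lemma}

\begin{proof}
Cover a neighbourhood of $I$ by finitely many compact intervals $I'$ of length $\delta\le1$, such that $f$ is bounded and holomorphic within distance $10\delta$ of $I'$. On $I'$ we have $|f^{(k)}|\le Ck!\,(10\delta)^{-k}$ for all $k$. This is at most $2^\sigma$ for $k\le3\Lambda$. By \eqref{eq:adm}, and because $0.35>1/3$, we also have $\max_{I'}|f^{(k)}|\ge2^{1-d}$ for all $k\le3\Lambda$.

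Suppose that $|f^{(k)}|\le2^{-\sigma}$ at $d$ points of $I'$ with mutual distances at least $2^{-d}$. Lagrange interpolation with remainder gives
\[
\max_{I'}|f^{(k)}|\le d\,2^{d^2}2^{-\sigma}+C\frac{(k+d)!}{d!}\,\delta^d(10\delta)^{-k-d}
\le d\,2^{d^2-d^3}+Ck!\,(5\delta)^{-k}5^{-d}<2^{1-d},
\]
a contradiction. So $\{x\in I':|f^{(k)}(x)|\le2^{-\sigma}\}$ is covered by $d$ intervals of length $2^{1-d}$. Let $\mathcal Z$ be the $2^{-d}$-neighbourhood of all these intervals, over all $I'$ and $k\le3\Lambda$.
\end{proof}

\subsection{Completing the proof}

The Davenport--Erd\H os--LeVeque criterion \cite{DEL} states that a sequence of real random variables $(V_n)$ is almost surely uniformly distributed modulo $1$ if, for every integer $h\neq0$,
\begin{equation}\label{eq:DEL}
\sum_{K\ge1}\frac1K\,\E\Bigl|\frac1K\sum_{n\le K}e(hV_n)\Bigr|^2<\infty .
\end{equation}
Expanding the square shows that \eqref{eq:DEL} holds whenever
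\begin{equation}\label{eq:corr}
|\E\,e(h(V_n-V_{n'}))|\le C\exp\bigl(-c(\log n)^{1/4}\bigr)\qquad(n'<n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The event $\{X\in U\}$ is a countable union of events, each of which fixes finitely many $a_j$ and forces $X$ into a compact interval $I\subset U$. Condition on one of them.

Let $|t|=2^N$ be large, and take $\mathcal Z$ from Lemma~\ref{lem:sublevel}. Choose three blocks in $[d/4,d/2]$. Different positions in these blocks, with all other $a_j$ fixed, give values of $X$ at least $2^{-d/2}$ apart. An interval of length $2^{-d}$ therefore contains $X$ with probability $O(d^{-3})$, and $\Prob(X\in\mathcal Z)=O(\Lambda d^{-2})$.

Condition on all $a_j$ except those with $B_j\subset[\sigma,N]$, and let $y$ be the known part of $X$. Then $X\in J=[y,y+2^{-d}]$. The probability that $tf$ is not an $N$-phase on $J$ is at most $\Prob(X\in\mathcal Z)$. Theorem~\ref{thm:test} gives
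\[
|\E\,e(tf(X))|\le\exp\bigl(-c(\log\log|t|)^{1/4}\bigr).
\]
Taking $t=h(b^n-b^{n'})$ proves \eqref{eq:corr} for $V_n=b^nf(X)$. Uniform distribution of this sequence is normality in base $b$, and there are countably many bases.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
The law of $X$ has no atoms, so $X$ is almost surely transcendental. A real number algebraic over $\Q(X)$ is then a simple root of $P(X,\cdot)$ for some $P\in\Z[x,y]$. It equals $f(X)$, where $f$ is a real analytic branch of $P(x,f(x))=0$ on an interval with rational endpoints. There are countably many such branches. If $f$ is a polynomial, its coefficients are algebraic, since its values at rational points are. Otherwise Lemma~\ref{lem:holonomic} and Theorem~\ref{thm:main} apply.

If $P$ has non-negative integer coefficients, then $\lfloor2^MP(X)\rfloor$ has $O((\log M)^{\deg P})$ ones. A difference of two such integers has $o(M)$ digit changes. So no integer polynomial in $X$ is normal in base $2$. Multiplication by a non-zero rational preserves normality \cite{Wall}, which gives the last claim.
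\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:koksma}]
Conditioning on $a_1$ confines $X$ to a compact subinterval of $(1,\infty)$. On it, $g(x)=h(x^n-x^{n'})$ with $n'<n$ satisfies
\[
\log_2|g^{(k)}(x)|=n\log_2x+O(\log^2n)\qquad\text{for }k=O(\log n).
\]
Conditioning on the blocks below $2\log_2n$ confines $X$ to an interval $J$ of length $O(1/n)$. On $J$, the function $g$ is an $N$-phase with $N=n\log_2(\min J)$. Theorem~\ref{thm:test} gives \eqref{eq:corr} for $V_n=X^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:critical}}

We first pass to a Poisson model and prove part (b). Part (a) then takes three steps. We add a lossless operation that uses a single variable. We find a set of sizes from which the lossless operations lead to Proposition~\ref{prop:finish}. Finally we enter that set with a bounded number of ordinary, lossy differencing steps.

\subsection{A Poisson model}\label{sec:poisson}

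Let $\Pi(n)$ be independent Poisson variables whose means satisfy $\lambda_n\le p_n$ and $\lambda_n=O((\log\log n)/n)$ for large $n$. For large $n$ we can realize $\xi_n=\max(\zeta_n,\mathbf 1_{\Pi(n)>0})$, with independent Bernoulli variables $\zeta_n$ whose means are at most $p_n$. Then
\[
\Prob\bigl(\xi_n\ne\zeta_n+\Pi(n)\bigr)\le2\lambda_np_n ,
\]
which is summable because $p_n\le(\log n)^{-2}$. Regard $\Pi$ as a random multiset of integers. Outside an event whose probability tends to $0$ as $n_1\to\infty$, the number $X$ equals
\begin{equation}\label{eq:tilde}
\widetilde X=x_0+\sum_{a\in\Pi,\ a>n_1}2^{-a},
\end{equation}
where $x_0$ is random and independent of the points of $\Pi$ beyond $n_1$. We take $\lambda_n$ constant on blocks. Given their number, the points in a block can then be listed as independent uniform variables.

\begin{proof}[Proof of Theorem~\ref{thm:critical}(b)]
Give the block $B_j$ total mean $2\log j$. Then $\lambda_n\le100(\log\log n)/n$ for large $n$. The block $B_j$ is empty with probability $j^{-2}$, so almost surely only finitely many blocks are empty. Condition on $x_0$, on the numbers of points, and on all points except the first one listed in each sufficiently late block. Then $\widetilde X$ has the law \eqref{eq:lac}, with a new $x_0$ and with finitely many $a_j$ fixed. Apply Theorem~\ref{thm:main} and let $n_1\to\infty$.
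\end{proof}

For part (a), let $\Pi=\Pi_1+\Pi_2+\Pi_3$ be a sum of three independent Poisson processes, each with mean $\lambda$ on every block. Here $\lambda$ is a large absolute constant, and $C_0=96\lambda$ ensures $\lambda_n\le p_n$.

\subsection{Differencing with a single variable}

The next inequality is a local version of the bound $\|\phi*\psi\|_4\le\|\phi\|_2\|\psi\|_{U^2}$ on a compact abelian group, which follows from the Hausdorff--Young inequality. It will be applied up to $\Lambda$ times in succession, so the constant must be exactly $1$.

\begin{lemma}\label{lem:schur}
Let $\nu$ be the law of the difference of two independent uniform variables on $\{0,\ldots,\ell-1\}$. Let $\phi,\psi$ be unit vectors in $\ell^2(\Z)$, and put $\psi_h=\psi(\cdot+h)$. Then
\[
\sum_h\nu(h)|\langle\psi_h,\phi\rangle|^4\le\sum_h\nu(h)|\langle\psi_h,\psi\rangle|^2 .
\]
\end{lemma}

\begin{proof}
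Put $x_h=|\langle\psi_h,\phi\rangle|^2$ and $G(h)=|\langle\psi_h,\psi\rangle|^2$. The vectors $\psi_h\otimes\overline{\psi_h}$ have Gram matrix $G(h-h')$, so $G$ is positive definite. The left side of the claim is
\[
S=\sum_h\nu(h)x_h^2=\Bigl\langle\sum_h\nu(h)x_h\,\psi_h\otimes\overline{\psi_h},\ \phi\otimes\overline\phi\Bigr\rangle .
\]
The Cauchy--Schwarz inequality and $2x_hx_{h'}\le x_h^2+x_{h'}^2$ give
\[
S^2\le\sum_{h,h'}\nu(h)\nu(h')x_hx_{h'}G(h-h')\le S\max_h(\nu*G)(h).
\]
Since $\widehat\nu\ge0$, the function $\nu*G$ is positive definite. Its maximum is therefore $(\nu*G)(0)=\sum_h\nu(h)G(h)$.
\end{proof}

\begin{lemma}[Single step]\label{lem:single}
Suppose that a state of size $M$ has a token, and a free variable uniform on $[w,w+H)$ with $w\ge0.6M$. Then it reduces to states of size $M-w+O(H)$, in which this variable and this token are removed and $k$ is increased by one.
\end{lemma}

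\begin{proof}
Call the variable $a$ and write $Y=Y'+2^{-a}$. Define $Z_0,Z_1$ as in the proof of Lemma~\ref{lem:moves}, but leave the token out of the product. Linearize as in \eqref{eq:taylor} and average over the token. This gives
\[
\V=\E|\beta_L(Z_0+2^{-a}Z_1)|^4+O(2^{-M/10}).
\]
Let $\ell=\lfloor\sqrt L\rfloor$ and let $h$ be an independent variable with law $\nu$. Replacing $a$ by $a+h$ costs $O(\ell/H)$ in total variation. For fixed $a,Z_0,Z_1$ define unit vectors supported on $0\le n<L$ by
\[
\phi(n)=L^{-1/2}e(-2^{-n}Z_0),\qquad\psi(n)=L^{-1/2}e(2^{-n-a}Z_1).
\]
For $|h|<\ell$ we have
\[
\langle\psi_h,\phi\rangle=\beta_L(Z_0+2^{-a-h}Z_1)+O(\ell/L),\qquad
\langle\psi_h,\psi\rangle=\beta_L\bigl((2^{-h}-1)2^{-a}Z_1\bigr)+O(\ell/L).
\]
Lemma~\ref{lem:schur} yields
\[
|\V|\le\E\bigl|\beta_L\bigl((2^{-h}-1)2^{-a}Z_1\bigr)\bigr|^2+O(L^{-1/2}).
\]
The event $h=0$ has probability $1/\ell$. For fixed $a$ and $h\ne0$, the expectation is a state of size $M-w+O(H)$, in which the token has become a comb of order $1$. Delete that comb.
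\end{proof}

In a fourfold step we gain a token but cannot choose which of the four variables sets the new size. In a single step we choose the variable and pay a token.

\subsection{The set of good sizes}\label{sec:good}

Fix $L$, and hence $H$ and $A$. The \emph{anchor} of an integer $a$ is $H\lfloor a/H\rfloor$. Put $A_i=16^iA$. Using only the anchors of $\Pi_2$, we define sets $G_i\subset[A,3A_i]\cap H\Z$ with densities $\rho_i=H|G_i|/A_i$. We start from $G_0=[A,2A)\cap H\Z$, so $\rho_0=1$.

Put $\rho_*=1/2000$. Choose $s_0\ge64$ so that a binomial variable with parameters $s_0$ and $\rho_*/16$ is at most $3$ with probability at most $1/1500$. Take $\lambda$ so large that a Poisson variable of mean $16\lambda$ is less than $s_0$ with probability at most $1/1000$.

Let $i\ge1$. If $\Pi_2$ has at least $s_0$ points in $[A_i,2A_i)$, list them in random order and let $w_1,\ldots,w_{s_0}$ be the anchors of the first $s_0$.
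\begin{itemize}
\item If $\rho_{i-1}\ge\rho_*$, let $G$ be the set of $M$ such that $M-w_l\in G_{i-1}$ for at least four indices $l$. If $H|G|/A_i\ge1/2$, call level $i$ \emph{rich} and put $G_i=G$.
\item If $\rho_{i-1}<\rho_*$, let $G=\bigcup_l(w_l+G_{i-1})$. If $H|G|/A_i\ge2\rho_{i-1}$, call level $i$ \emph{poor} and put $G_i=G$.
\end{itemize}
In all other cases, including that of too few points, call level $i$ \emph{idle} and put $G_i=G_{i-1}$. Then $\rho_i=\rho_{i-1}/16$.

\begin{lemma}\label{lem:good}
For every $\varepsilon>0$ there is an integer $z\ge1$, independent of $L$, with the following property. For every $T$, with probability at least $1-\varepsilon$, we have $\rho_T\ge2^{-24z-1}$ and
\begin{equation}\label{eq:balance}
\#\{\text{rich levels in }(i,T]\}-\#\{\text{poor levels in }(i,T]\}\ge0.9(T-i)-9z\qquad(0\le i\le T).
\end{equation}
\end{lemma}

\begin{proof}
We first show that, given the earlier levels, level $i$ is idle with probability at most $1/200$. Suppose there are enough points, and write $\rho=\rho_{i-1}$. The anchors are independent and uniform on $[A_i,2A_i)\cap H\Z$.

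Let $\rho\ge\rho_*$. For $M\in[\frac54A_i,2A_i)\cap H\Z$, each $M-w_l$ lies in $G_{i-1}$ with probability $\rho/16$. So $M\notin G$ with probability at most $1/1500$. If the level is idle, then at least a third of these $M$ are missing from $G$. By Markov's inequality this has probability at most $1/500$.

Let $\rho<\rho_*$. The first $64$ translates have total density $4\rho$. Their pairwise intersections have expected total density at most $\binom{64}2(\rho/16)^2\le8\rho^2$. If the level is idle, this total exceeds $2\rho$, which has probability at most $4\rho\le1/500$.

The indicators of the idle levels are thus stochastically dominated by independent Bernoulli variables of mean $1/200$. Let $F_j$ be the number of idle levels in $(j,T]$. A random walk with negative drift has a finite supremum. Hence there is a $z$, depending only on $\varepsilon$, such that with probability at least $1-\varepsilon$
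\begin{equation}\label{eq:idle}
F_j\le z+(T-j)/100\qquad(0\le j\le T).
\end{equation}

Assume \eqref{eq:idle} and put $D_i=\max(0,-\log_2(2\rho_i))$. We have $D_0=0$. A rich level resets $D$ to $0$, a poor level lowers it by at least $1$, and an idle level raises it by at most $4$. Given $i$, let $j\le i$ be the last index with $D_j=0$. There is no rich level in $(j,i]$, and there are at most $4F_j$ poor levels in $(j,T]$. So the left side of \eqref{eq:balance} is at least $(T-j)-9F_j$, and \eqref{eq:balance} follows.

For $i=T$, all levels in $(j,T]$ are idle or poor. Thus $T-j\le5F_j$, and \eqref{eq:idle} gives $T-j\le6z$. Hence $D_T\le24z$.
\end{proof}

\subsection{Completing the proof}\label{sec:top}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(a)]
Fix $\varepsilon>0$ and let $N=\log_2|t|\to\infty$. Implied constants may depend on $\varepsilon$. Choose $n_1$ with $\Prob(X\ne\widetilde X)\le\varepsilon$, and a compact interval $I\subset U$ with $\Prob(X\notin I)\le\varepsilon$. Extend $f$ by zero outside $U$. Take $z$ from Lemma~\ref{lem:good}, and choose $s$ with $(1-2^{-24z-4})^s\le\varepsilon$.

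\emph{Step 1: choice of the variables.} The range $[L/5,5A]$ contains at most $50\log_2\Lambda$ blocks. If $\lambda$ is large, all of them contain a point of $\Pi_3$ with probability at least $\Lambda^{-1/5}$. There are at least $c\Lambda^{0.4}/\log\Lambda$ permitted values of $L$ with disjoint ranges. So with probability $1-o(1)$ some $L$ has this property. Fix the least one.

Let $T$ be the largest index with $A_T\le N/1000$ such that $\Pi_1$ has a point in $[A_T,2A_T)$ and at least $s$ points in $[8A_T,16A_T)$. For different indices these conditions on $\Pi_1$ are independent and have the same positive probability. Hence there is $R=R(\varepsilon)$ such that $A_T\ge N/R$ with probability at least $1-\varepsilon$. In that case $T\sim\Lambda/\log16$. Since $\Pi_2$ is independent of $L$ and $T$, the conclusion of Lemma~\ref{lem:good} holds with probability at least $1-\varepsilon$.

Let $a'$ be the first listed point of $\Pi_1$ in $[A_T,2A_T)$, with anchor $w'$. Let $N^*$ be the anchor of $\lfloor N\rfloor$. Choose an integer $1\le u\le R$ with $N^*-uw'\in[12A_T,14A_T)$. Then $N^*-uw'-G_T\subset[8A_T,16A_T)$. Each of the first $s$ points of $\Pi_1$ in this last range has its anchor in $N^*-uw'-G_T$ with probability $\rho_T/8$, independently of the others. So with probability at least $1-\varepsilon$ one of them, say $a$ with anchor $w$, satisfies
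\[
M^*:=N^*-uw'-w\in G_T .
\]

We designate the following points: $a$ and $a'$; the $s_0$ points of $\Pi_2$ at each non-idle level up to $T$; and the first point of $\Pi_3$ in each block contained in $[L/5,5A]$. Condition on $x_0$, on all numbers of points, on all other points, and on the anchors of the designated points of $\Pi_1$ and $\Pi_2$. All choices above are now determined. The designated points are independent. Those of $\Pi_1$ and $\Pi_2$ are uniform on windows of length $H$, and those of $\Pi_3$ are uniform on their blocks.

Let $y$ be the known part of $\widetilde X$, so that $\widetilde X\in J=[y,y+2^{-d}]$. An interval of length $2^{-d}$ contains $X$ with probability at most
\[
3\prod_{n\le d}\max(p_n,1-p_n)=O(d^{-2}).
\]
By Lemma~\ref{lem:sublevel}, $g=tf$ is an $N$-phase on $J$ except with probability $2\varepsilon+o(1)$. It remains to show that, when all these events occur, the conditional expectation $\V=\E\,e(g(\widetilde X))$ is $o(1)$, uniformly in the conditioning.

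\emph{Step 2: entering the good set.} Write $\widetilde X=Y+2^{-a}+2^{-a'}$. Since $a,a'\ge N/R$, Taylor's theorem gives
\begin{equation}\label{eq:expand}
g(\widetilde X)=\sum_{i+i'\le2R}2^{-ia-i'a'}\,\frac{g^{(i+i')}(Y)}{i!\,i'!}+O(2^{-N/2}).
\end{equation}
We isolate the term $(i,i')=(1,u)$. We have $a+ua'=N-M^*+O(H)\ge0.99N$. So the terms $(i,iu)$ with $i\ge2$ are $O(2^{-N/2})$, and we drop them.

Form a list of directions $v_1,\ldots,v_q\in\Z^2$ as follows. Take $(i',-i)$ for each remaining pair $(i,i')$ other than $(0,0)$ and $(1,u)$, and add $9z$ copies of $(1,0)$. Here $q=O(1)$, and no $v_r$ is orthogonal to $(1,u)$. Replace $(a,a')$ in the sum \eqref{eq:expand} by $(a,a')+\sum_r\alpha_rv_r$, where the $\alpha_r$ are independent and uniform on $\{0,\ldots,L-1\}$. This costs $O(L/H)=o(1)$ in total variation.

For any real phase $F$ depending on $\alpha_r$ and on other independent variables, Hölder's inequality gives
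\[
|\E\,e(F)|^4\le\E\,e\bigl(F(\alpha_r^{1})-F(\alpha_r^{2})+F(\alpha_r^{3})-F(\alpha_r^{4})\bigr),
\]
where the $\alpha_r^{l}$ are independent copies of $\alpha_r$. Apply this for $r=1,\ldots,q$. The term $(i,i')$ acquires the factors
\[
\sum_{l=1}^4(-1)^{l-1}2^{-\alpha_r^l\langle(i,i'),v_r\rangle},\qquad r=1,\ldots,q.
\]
For every term except $(1,u)$, one of these factors vanishes identically. For $(1,u)$, the $9z$ added directions give independent tokens. Each of the other factors vanishes with probability at most $1/L$, and otherwise has modulus $2^{O(L)}$. Condition on these other factors and on $a,a'$. We obtain
\begin{equation}\label{eq:lossy}
|\V|\le\bigl(\sup|\V'|+O(1/L)\bigr)^{4^{-q}}+o(1),
\end{equation}
where $\V'$ runs over states with $k=u+1$, with $9z$ tokens, and of size $M^*+O(H)$.

\emph{Step 3: the descent.} We pass through the levels $i=T,T-1,\ldots,1$. On arrival at level $i$ we have an element $M^*\in G_i$, and the state has size $M=M^*+O((T-i+1)H)$. The error is $o(A)$. Any level-$i$ anchor $w_l$ with $M^*-w_l\in G_{i-1}$ satisfies
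\[
M\le w_l+3A_i/16+o(A)\le1.25\,w_l ,
\]
so $w_l\ge0.6M$.

At an idle level, do nothing. At a rich level there are four such anchors. Perform a fourfold step with their variables and shorten the new comb to a token. Whichever anchor $w_l$ occurs, replace $M^*$ by $M^*-w_l\in G_{i-1}$. At a poor level there is at least one such anchor. Apply Lemma~\ref{lem:single} to its variable and replace $M^*$ in the same way.

We started with $9z$ tokens, so \eqref{eq:balance} shows that a token is available whenever one is needed. At the end there are at least $0.9T\ge\Lambda/4$ tokens, and $k\le T+O(1)\le\Lambda$. Also $M^*\in G_0$, so the size lies in $[A/2,5A]$. The designated points of $\Pi_3$ are still free. Proposition~\ref{prop:finish} gives $|\V'|\le\exp(-c\Lambda^{1/4})$.

Since $q$ is bounded, \eqref{eq:lossy} gives $\V=o(1)$. Therefore $\limsup_{|t|\to\infty}|\E\,e(tf(X))|\le C\varepsilon$ with an absolute constant $C$, and $\varepsilon$ was arbitrary.

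Finally, expanding the square now gives
\[
\E\Bigl|\frac1K\sum_{n\le K}e(hb^nf(X))\Bigr|^2\longrightarrow0
\]
for all integers $b\ge2$ and $h\ne0$. By the Erd\H os--Tur\'an inequality, the discrepancy of $(b^nf(X))_{n\le K}$ tends to $0$ in probability. This is the statement on digit frequencies.
\end{proof}

\section{Proof of Theorem~\ref{thm:necessary}}

Put $m_k=\lceil\exp(k^{1/4})\rceil$. On $(0,1)$ we have $f^{(k)}\ge2^{-m_k}$, so $f$ is admissible.

Let $M$ be large and put $D=\lceil(\log M)^4\rceil$. Let $x'$ be $x$ truncated after $M$ digits, and put $S=\sum_{k\le D}2^{-m_k}(x')^k$. The $m_k$ with $k>D$ are distinct and at least $M$. Hence $0\le f(x)-S=O(2^{-M})$. The number of ones in a binary expansion is subadditive. So if $S$ has $o(M)$ ones, then $f(x)$ has $o(M)$ ones among its first $M$ digits. If this happens along a sequence $M\to\infty$, then $f(x)$ is not normal in base $2$.

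(a) Suppose $x'$ has $s\le\log M/(5\log\log M)$ ones. By the multinomial theorem, $(x')^k$ is a sum of at most $(k+1)^s$ powers of two with integer coefficients of size at most $s^k$. So the number of ones of $S$ is at most
\[
D\,(D+1)^s\,\bigl(1+D\log_2(s+1)\bigr)\le M^{4/5+o(1)}.
\]

(b) Put $M'=\lfloor M/(\log M)^9\rfloor$. If $X$ has no ones at the positions in $(M',M]$, then $(x')^k$ has at most $kM'$ ones. So $S$ has at most $D^2M'=o(M)$ ones. This gap occurs with probability at least
\[
\prod_{M'<n\le M}\Bigl(1-\frac1{10n}\Bigr)\ge c\,(\log M)^{-9/10}.
\]
Along $M_j=\lceil\exp(j\log^2j)\rceil$ the ranges $(M_j',M_j]$ are eventually disjoint, and the probabilities have a divergent sum. By the second Borel--Cantelli lemma, infinitely many of the gaps occur almost surely. \qed

\end{document}
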